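\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\card}[1]{\left| #1 \right|}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\RC}{RC}

\begin{document}

\title{Orbit Sizes in Minimal Permutation Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elias, Silberman and Takloo-Bighash proved that all minimal faithful
permutation representations of a nilpotent group of odd order have the same
orbit sizes, as a case of a theorem on socle friendly groups. We give a short
proof of the general theorem, without matroids or a greedy algorithm, by
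attaching to each orbit a minimal normal subgroup that fixes all points
outside it. The proof gives a formula for the number of orbits of each size,
and shows that two of the three parts of the theorem hold for every finite
group.
\end{abstract}

\maketitle

\section{Introduction}

By Cayley's theorem every finite group $G$ acts faithfully on some finite set.
The least size of such a set is the \emph{degree} $d(G)$, and a faithful
$G$-set of this size is a \emph{minimal representation} of $G$. A group may
have many minimal representations, and one would like to know what they have
in common.

Johnson \cite[Thm.~3]{Johnson} found the number of their orbits when $G$ is a
$p$-group with $p$ odd. Wright \cite{Wright} showed that the degree is
additive on direct products of nilpotent groups, and Becker \cite{Becker}
extended this to groups with central socle. The sizes of the individual orbits
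were studied by Elias, Silberman and Takloo-Bighash, who proved:

\begin{thm}[{\cite[Thm.~1.1]{EST}}]\label{thm:nilpotent}
Suppose that $G$ is nilpotent of odd order, and write $e_p$ for the largest
rank of an elementary abelian $p$-subgroup of $Z(G)$. Then,
\begin{enumerate}
\item Every minimal representation of $G$ has $\sum_p e_p$ orbits;
\item The sizes of these orbits, with their multiplicities, depend only on the
isomorphism type of $G$.
\end{enumerate}
\end{thm}

Their main theorem \cite[Thm.~3.18]{EST} covers the wider class of socle
friendly groups and allows for central involutions. We prove it in full as
Theorem \ref{thm:main} below. The original argument reduces to point
stabilizers of codimension one, organizes such subgroups into a matroid, shows
that a greedy algorithm finds an optimal basis, and then shows that it finds
every optimal basis.

The proof given here examines a single minimal representation $X$. Deleting an
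orbit $X_i$ destroys faithfulness, so some minimal normal subgroup $N_i$ moves
only points of $X_i$. The $N_i$ have disjoint supports, so their product is
direct. If this product is not the whole socle, one of the orbits can be
traded for two of at most half the size, which for odd order contradicts
minimality. If it is the whole socle, then $N_i$ acts trivially on every
$G$-set smaller than $X_i$, since otherwise that set could replace $X_i$. This
identifies the orbit sizes. In Theorem \ref{thm:nilpotent}, for example, the
number of orbits with more than $t$ points is the number of prime factors,
counted with multiplicity, of the order of
\[
M_t=\{\,g\text{ in the socle of }G \mid
 g\text{ lies in every subgroup of index at most }t\,\}.
\]

Several ingredients have earlier sources. Trading one orbit for two is
Johnson's device \cite[Lemma~1]{Johnson}, and we use it in the form found in
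\cite[Lemma~3.4]{EST}. For central socles, a basis adapted to the point
stabilizers appears in Becker's development of Wright's method
\cite[\S5]{Becker}. There it is extracted by linear algebra after the
reduction to codimension one, whereas here the $N_i$ come first. The subgroups
$M_t$ are analogues of those used by Meyer and Reichstein
\cite[Thm.~1.2]{MR} to describe the smallest faithful linear representations
of a $p$-group. They construct an optimal representation and compare the
others with it, two steps that we shall not need.

Section \ref{sec:defs} fixes notation, and Section \ref{sec:orbits} contains
the whole proof. In Section \ref{sec:apps} we deduce a formula for $d(G)$, the
theorems of Wright and Becker, and the greedy construction of \cite{EST}.

\section{Definitions}\label{sec:defs}

All groups and $G$-sets are finite. The \emph{socle} $M=M(G)$ is the product
of all minimal normal subgroups of $G$. It is the direct product of some of
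them, since a minimal normal subgroup either lies in a given normal subgroup
or meets it trivially. Every non-trivial kernel contains a minimal normal
subgroup, so:
\begin{itemize}
\item[$(*)$] If a $G$-set is not faithful, and in particular if it has fewer
than $d(G)$ points, then some minimal normal subgroup of $G$ acts trivially on
it.
\end{itemize}

The \emph{relative core} $\RC(H)$ of a subgroup $H\le G$ is the largest normal
subgroup of $G$ contained in $H\cap M$. It consists of the elements of $M$
acting trivially on $G/H$. For an integer $t\ge0$, the normal subgroup
$M_t=M_t(G)$ defined above consists of the elements of $M$ acting trivially on
every $G$-set with at most $t$ points.

For $T\lhd G$ with $T\le M$, the \emph{dimension} $\dim_G T$ is the length of
an unrefinable chain of normal subgroups of $G$ from $1$ to $T$. It is well
defined by the Jordan--H\"older theorem, it increases strictly with $T$, and
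it equals $k$ when $T$ is a direct product of $k$ minimal normal subgroups of
$G$. Following \cite{EST}, we put $\dim G=\dim_G M$ and call a minimal
representation \emph{perfect} if it has $\dim G$ orbits.

We also use Dedekind's law: $AB\cap C=A(B\cap C)$ and $BA\cap C=(B\cap C)A$
for subgroups $A,B,C$ with $A\le C$.

\section{Determining the orbits}\label{sec:orbits}

\subsection{Socle friendly groups}

\begin{defn}[{\cite[Def.~3.1]{EST}}]
The group $G$ is \emph{socle friendly} if $\RC(HT)=\RC(H)T$ whenever $H\le G$,
$T\lhd G$ and $T\le M$.
\end{defn}

\begin{lem}\label{lem:central}
A group with central socle is socle friendly.
\end{lem}
\begin{proof}
In such a group $\RC(H)=H\cap M$ for every $H$, and $HT\cap M=(H\cap M)T$.
\end{proof}

The next lemma is needed only when the socle is not central, since a central
minimal normal subgroup has prime order.

\begin{lem}\label{lem:two}
Let $N$ and $N'$ be distinct minimal normal subgroups of a socle friendly
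group $G$, each having a subgroup of index $2$. Then $\card N=\card{N'}=2$.
\end{lem}
\begin{proof}
Choose a homomorphism $f\colon N\to N'$ with image of order $2$, and let
$\Gamma\le N\times N'$ be its graph. Then $NN'=\RC(\Gamma N')=\RC(\Gamma)N'$,
so $\card{\RC(\Gamma)}\ge\card N=\card\Gamma$ and $\Gamma$ is normal in $G$.
Hence $\ker f=\Gamma\cap N$ is normal in $G$. It has index $2$ in $N$, so it
is trivial and $\card N=2$. The same argument applies to $N'$.
\end{proof}

\subsection{Orbits and minimal normal subgroups}

Let $X$ be a minimal representation of an arbitrary finite group $G$, with
orbits $X_1,\dots,X_k$. Using $(*)$, choose for each $i$ a minimal normal
subgroup $N_i$ acting trivially on $X\setminus X_i$. Since $X$ is faithful,
$N_i$ acts faithfully on $X_i$. Thus, for $n_j\in N_j$,
\begin{equation}\label{eq:support}
n_1\cdots n_k\text{ acts trivially on }X_i\iff n_i=1.
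\end{equation}

\begin{lem}\label{lem:bound}
We have $k\le\dim G$, with equality if and only if $M=N_1\cdots N_k$.
\end{lem}
\begin{proof}
By \eqref{eq:support} the product $N_1\cdots N_k\le M$ is direct, so it has
dimension $k$.
\end{proof}

\begin{prop}\label{prop:split}
Suppose that $G$ is socle friendly and $X$ is not perfect. Then $G$ has a
minimal representation with $k+1$ orbits, and $G$ has at least two central
involutions.
\end{prop}
\begin{proof}
Write $X_i=G/H_i$ and $R_i=\RC(H_i)$. By Lemma \ref{lem:bound} there is a
minimal normal subgroup $N\not\le N_1\cdots N_k$. Then $N\not\le R_iN_i$ for
some $i$. Otherwise each $g\in N$ would agree on every $X_i$ with some
$n_i\in N_i$, and faithfulness would give $g=n_1\cdots n_k$. For this $i$ we
have $N\cap R_iN_i=1$, and therefore
\[
\RC(H_iN)\cap\RC(H_iN_i)=R_iN\cap R_iN_i=R_i(N\cap R_iN_i)=R_i.
\]
So an element of $M$ that acts trivially on
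\[
X'=(X\setminus X_i)\sqcup G/H_iN\sqcup G/H_iN_i
\]
acts trivially on $X$. By $(*)$, the set $X'$ is faithful.

Neither $N$ nor $N_i$ lies in $R_i$, so neither lies in $H_i$, and each new
orbit has at most $\card{X_i}/2$ points. As $X$ is minimal, each has exactly
that many. Hence $X'$ is a minimal representation with $k+1$ orbits, and
\[
[N:N\cap H_i]=[N_i:N_i\cap H_i]=2.
\]
By Lemma \ref{lem:two} the distinct normal subgroups $N$ and $N_i$ have order
$2$, so their generators are central involutions.
\end{proof}

\begin{rem}
The proof of \cite[Lemma~3.4]{EST} treats products such as $H_iN$ as
semidirect. This is justified when $N$ has prime order, but not in general: in
$A_4\times C_3$ a core-free subgroup of order $2$ has index $2$ in the minimal
normal four-group. Lemma \ref{lem:two} supplies the step needed in general.
\end{rem}

\subsection{Orbit sizes}

We keep the notation $X_i$, $N_i$, and make no assumption on $G$.

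\begin{prop}\label{prop:sizes}
If $X$ is perfect, then $M_t=\prod_{\card{X_i}>t}N_i$ for every $t\ge0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:bound} we have $M=N_1\cdots N_k$. An element of $M_t$ acts
trivially on the orbits with at most $t$ points, so by \eqref{eq:support} it
lies in the stated product.

Conversely, let $\card{X_i}>t$ and let $Y$ be a $G$-set with at most $t$
points. By $(*)$ some minimal normal subgroup acts trivially on
$(X\setminus X_i)\sqcup Y$. By \eqref{eq:support} this subgroup lies in $N_i$,
so it equals $N_i$. Thus $N_i$ acts trivially on every such $Y$, that is,
$N_i\le M_t$.
\end{proof}

\subsection{The main theorem}

The following statement contains \cite[Thm.~3.18]{EST}. There $G$ is assumed
socle friendly in all three parts, and the third part asserts only that the
multisets agree.

\begin{thm}\label{thm:main}
Let $G$ be a finite group. Then,
\begin{enumerate}
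\item Every minimal representation of $G$ has at most $\dim G$ orbits;
\item If $G$ is socle friendly, it has a perfect minimal representation; if in
addition $G$ has at most one central involution, then all its minimal
representations are perfect;
\item For every $t\ge0$, a perfect minimal representation of $G$ has exactly
$\dim_G M_t$ orbits with more than $t$ points. In particular, any two perfect
minimal representations have the same multiset of orbit sizes.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is Lemma \ref{lem:bound}. In (2), Proposition \ref{prop:split} shows
that a minimal representation with as many orbits as possible is perfect, and
that an imperfect one forces two central involutions. Part (3) follows by
taking dimensions in Proposition \ref{prop:sizes}; the number of orbits of
size $t\ge1$ is then $\dim_G M_{t-1}-\dim_G M_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
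A non-trivial normal subgroup of a nilpotent group meets the center
non-trivially, so the minimal normal subgroups of $G$ are its central
subgroups of prime order. Hence $M\simeq\prod_p\FF_p^{e_p}$ is central and
$\dim G=\sum_pe_p$. The group $G$ is socle friendly by Lemma
\ref{lem:central} and has no involutions, so parts (2) and (3) of Theorem
\ref{thm:main} give the result.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{A formula for $d(G)$}

\begin{cor}\label{cor:formula}
If $G$ is socle friendly, then $d(G)=\sum_{t\ge0}\dim_G M_t$.
\end{cor}
\begin{proof}
Take a perfect minimal representation. By Theorem \ref{thm:main}(3), an orbit
of size $a$ is counted in the sum once for each of $t=0,\dots,a-1$.
\end{proof}

\begin{cor}[Wright \cite{Wright} for nilpotent groups; Becker \cite{Becker}]
If $A$ and $B$ have central socles, then $d(A\times B)=d(A)+d(B)$.
\end{cor}
\begin{proof}
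A minimal normal subgroup of a factor is minimal normal in $A\times B$, and
each projection of a minimal normal subgroup of $A\times B$ is trivial or
minimal normal. So $M(A\times B)=M(A)\times M(B)$, which is central. An action
of $A\times B$ restricts to each factor, and an action of a factor extends to
$A\times B$ through the projection. Hence $M_t(A\times B)=M_t(A)\times M_t(B)$.
The dimensions add, and Corollary \ref{cor:formula} applies to all three
groups by Lemma \ref{lem:central}.
\end{proof}

\subsection{The greedy construction}

The procedure of \cite{EST} starts from $T_0=M$. As long as $T_{j-1}\ne1$, it
selects a subgroup $H_j$ of least index not containing $T_{j-1}$, and puts
$T_j=T_{j-1}\cap\RC(H_j)$. Its correctness can now be deduced from our
description of the orbits.

\begin{cor}[{\cite[Thm.~3.16]{EST}}]
Let $G$ be socle friendly. Every run of the procedure stops after $k=\dim G$
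steps, and $\bigsqcup_j G/H_j$ is a perfect minimal representation. Every
perfect minimal representation arises in this way.
\end{cor}
\begin{proof}
By construction $T_j\ne T_{j-1}$. Let $S\lhd G$ satisfy
$T_j\subsetneq S\subseteq T_{j-1}$. Then $H_jS$ is larger than $H_j$, so it
contains $T_{j-1}$. Thus $T_{j-1}\le\RC(H_jS)=\RC(H_j)S$, and Dedekind's law
gives $T_{j-1}=T_jS=S$. Each step therefore lowers the dimension by exactly
one, and $\dim_G T_j=k-j$.

Let $X$ be any perfect minimal representation, numbered so that the sizes
$a_j=\card{X_j}$ are non-decreasing. By Theorem \ref{thm:main}(3) we have
$\dim_G M_{a_j}\le k-j$, so $T_{j-1}\not\le M_{a_j}$ and hence
$[G:H_j]\le a_j$. The set $\bigsqcup_jG/H_j$ is faithful because $T_k=1$. It
has $k$ orbits and at most $d(G)$ points, so it is perfect.

Conversely, take $H_j$ to be a point stabilizer in $X_j$ for each $j$. Then
$T_{j-1}=N_j\cdots N_k$ by \eqref{eq:support}. This subgroup is not contained
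in $H_j$, but by Proposition \ref{prop:sizes} it is contained in every
subgroup of index less than $a_j$. So the procedure permits these choices.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Becker}
Oren Becker, \emph{The minimal degree of permutation representations of finite
groups}, 2012, arXiv:1204.1668.

\bibitem{EST}
Ben Elias, Lior Silberman, and Ramin Takloo-Bighash, \emph{Minimal permutation
representations of nilpotent groups}, Experiment. Math. \textbf{19} (2010),
no.~1, 121--128. Statements are numbered as in arXiv:0705.4122.

\bibitem{Johnson}
D.~L. Johnson, \emph{Minimal permutation representations of finite groups},
Amer. J. Math. \textbf{93} (1971), 857--866.

\bibitem{MR}
Aurel Meyer and Zinovy Reichstein, \emph{Some consequences of the
Karpenko--Merkurjev theorem}, Doc. Math. (2010), extra volume dedicated to
Andrei A. Suslin. Statements are numbered as in arXiv:0811.2517.

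\bibitem{Wright}
D.~Wright, \emph{Degrees of minimal embeddings for some direct products},
Amer. J. Math. \textbf{97} (1975), 897--903.

\end{thebibliography}

\end{document}
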